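\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\dd}{\mathbf{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Cracks with impedance, stable determination from two boundary measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study the determination of a curved crack, and of the unknown impedances on its faces, in a conductor of dimension $n\ge3$. The optimal single-logarithm stability estimate was known when the whole Dirichlet-to-Neumann map is given. We obtain it from two local measurements, for cracks of arbitrary topology. For $C^{1,1}$ cracks whose impedance is positive along the edge, any two independent voltages suffice if one of them is nonnegative. For $C^{1,\alpha}$ cracks whose impedance may vanish, the second voltage is drawn at random. With high probability, a given crack is then stably distinguished from all the others at once. One random measurement suffices for connected insulating cracks, and finitely many fixed measurements suffice for the whole a priori class.
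\end{abstract}

{\small{\bf Keywords}: inverse crack problem, finitely many measurements, impedance, stability.}

{\small{\bf 2020 Mathematics Subject Classification}: 35R30, 35R25, 35B60.}

\section{Introduction}

Let a homogeneous conductor occupy a bounded domain $\Omega\subset\R^n$, $n\ge3$, and suppose that it hides a crack $\Sigma$, that is, a compact orientable hypersurface with boundary. When a voltage $\varphi$ is applied, the potential solves
\begin{equation}\label{P}
\left\{\begin{array}{ll}
\Delta u=0 & \mbox{in }\Omega\setminus\Sigma,\\
\nabla u^\pm\cdot\nu^\pm=\gamma^\pm u^\pm & \mbox{on the two faces of }\Sigma,\\
u=\varphi & \mbox{on }\partial\Omega.
\end{array}\right.
\end{equation}
Here $\nu^\pm=\pm\nu$ are the unit normals to $\Sigma$, and $u^\pm$ is the trace from the side into which $\nu^\pm$ points. The impedances $\gamma^\pm\ge0$ are unknown, and they vanish for an insulating crack. A measurement consists of a voltage $\varphi$ and of the resulting current on an accessible part $\Gamma$ of $\partial\Omega$. We wish to recover $\Sigma$ and $\gamma^\pm$ from as few measurements as possible.

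In the plane, the theory started by Friedman and Vogelius \cite{FV} shows that two measurements determine insulating cracks \cite{ADV,KS}, with logarithmic stability \cite{Ro}. In three dimensions, Alessandrini and DiBenedetto \cite{ADiB} proved uniqueness from two measurements for perfectly conducting cracks and for planar insulating ones. Their stability estimates concern planar cracks.

For curved cracks obeying \eqref{P}, the published results use infinitely many measurements. Uniqueness is due to Eller \cite{E}, and a reconstruction method for insulating cracks is given in \cite{GV}. Alessandrini and Sincich \cite{AS} proved that a $C^{1,\alpha}$ crack with impedance depends on the Dirichlet-to-Neumann map with a single-logarithm modulus of continuity. The determination of a curved insulating crack from finitely many measurements is Problem 4.1 in Alessandrini's list \cite{A}.

Our aim is to show that \emph{the estimate of \cite{AS} holds with two measurements in place of the Dirichlet-to-Neumann map}. The crack may have holes, handles and several components. In the whole class of \cite{AS} this is true with high probability when the second voltage is random (Theorem \ref{main}). The exceptional event does not depend on the competing crack, which ranges over an infinite-dimensional family. If the impedance is positive along the edge and the crack is $C^{1,1}$, no randomness is needed (Theorem \ref{fixed}). The limits of these results are stated in Remark \ref{limits}.

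The singular solutions used in \cite{E,AS} cannot be synthesized from finitely many measurements. We use instead the singularity that the crack itself creates at its edge. The proof has three steps.

\medskip\noindent{\bf First step}\medskip

Let $u^0>0$ and $u^1$ be the two potentials. The quotient $v=u^1/u^0$ satisfies a Neumann condition on the crack, whatever the impedance. This was exploited for unknown Robin boundaries by Sincich \cite{Si}, following the uniqueness theorem of Bacchelli \cite{Ba}. We deduce that two cracks with the same data can differ only by insulating pieces tangent to both $\nabla u^0$ and $\nabla u^1$. By transporting $\nabla u^1$ along the flow of $\nabla u^0$, we show that for a random voltage there is almost surely no such hypersurface. Compactness then reduces the problem to nearby cracks.

\medskip\noindent{\bf Second step}\medskip

For cavities and unknown boundaries, one bounds the energy in the region enclosed between the two candidates \cite{ABRV,Si}. The region between two cracks is open along the edges, and current leaks out of it. We therefore locate the edges first. At each point of one edge, either the other edge is close, or the coefficient $\kappa$ of the square-root singularity of $v$ is small. If the impedance is positive on the edges, they are always close. Once the leak is controlled, we bound the energy between the cracks. We never propagate smallness along the thin region between them, which would cost a second logarithm.

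\medskip\noindent{\bf Third step}\medskip

It remains to bound $\kappa$ and $\nabla v$ from below. For a random voltage we bound their negative moments by a Runge approximation that holds up to the edge. For a fixed voltage we prove a doubling inequality up to the edge.

The combination of Runge approximation with generic or random boundary values comes from the work of Alberti and Capdeboscq on hybrid imaging \cite{AC,Al}. See \cite{R1,R2} for recent uses of one random or generic measurement in the conductivity problem. A nonvanishing tip singularity is a familiar hypothesis in local stability results in the plane; see for instance \cite{JNP}.

\section{The main results}

\subsection{Notation and definitions}

We write $x=(x',x_n)=(x'',x_{n-1},x_n)$ and denote the Hausdorff distance by $d_H$. Fix $0<\alpha\le1$ and $0<r_0\le M$.

\begin{definition}\label{def}
A nonempty compact set $\Sigma$ is of class $C^{1,\alpha}$ with constants $r_0,M$ if each $P\in\Sigma$ is the origin of a Cartesian system in which
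$$\Sigma\cap B_{r_0}=\{x\in B_{r_0}:\ x_n=g(x'),\ x_{n-1}\le\psi(x'')\},$$
where $g,\psi$ have $C^{1,\alpha}$ norms at most $M$, $g(0)=0$, $\nabla g(0)=0$ and $\psi(0)\ge0$.
\end{definition}

Far from the edge $\partial\Sigma$ one takes $\psi\equiv r_0$. We set
$$\varrho(x)=\dist(x,\partial\Sigma),\qquad \Omega'=\{x\in\Omega:\dist(x,\partial\Omega)>r_0/2\}.$$
A crack with its impedances is denoted by $\CC=(\Sigma,\gamma^\pm)$. A subscript $i=1,2$ marks the objects attached to $\CC_i$. Let $F_i\subset\R^{2n+1}$ be the set of all triples $(P,\nu_i^\pm(P),\gamma_i^\pm(P))$ with $P\in\Sigma_i$. The distance
$$\dd(\CC_1,\CC_2)=d_H(F_1,F_2)+d_H(\partial\Sigma_1,\partial\Sigma_2)\ \ge\ d_H(\Sigma_1,\Sigma_2)$$
controls the cracks, their edges, their normals and their impedances.

\subsection{The measurements}

Let $\Gamma\subset\partial\Omega$ be open and nonempty. Let $\VV$ be the closure in $H^{1/2}(\partial\Omega)$ of the functions with compact support in $\Gamma$, and let $\|\cdot\|_*$ be the norm of its dual. Put
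$$Q(u,\zeta)=\int_{\Omega\setminus\Sigma}\nabla u\cdot\nabla\zeta+\int_\Sigma(\gamma^+u^+\zeta^++\gamma^-u^-\zeta^-).$$
For $\varphi\in H^{1/2}(\partial\Omega)$, the solution of \eqref{P} is the function $u\in H^1(\Omega\setminus\Sigma)$ with trace $\varphi$ such that $Q(u,\zeta)=0$ whenever $\zeta|_{\partial\Omega}=0$. The measured current is the functional $\Lambda\varphi$ on $\VV$ given by $\langle\Lambda\varphi,\zeta|_{\partial\Omega}\rangle=Q(u,\zeta)$.

Fix any sequence $e_j\in\VV$ with dense linear span and $\sum\|e_j\|^2<\infty$. The \emph{random voltage} is
\begin{equation}\label{random}
\sum_{j\ge1}\xi_je_j,\qquad \xi_j\mbox{ independent standard normal variables.}
\end{equation}

\subsection{Assumptions and a priori information}

The domain $\Omega$ is bounded and Lipschitz, with connected boundary. We call $\CC$ \emph{admissible} if:
\begin{itemize}
\item $\Sigma\subset\Omega$ is orientable and of class $C^{1,\alpha}$ with constants $r_0,M$;
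\item $\dist(\Sigma,\partial\Omega)\ge r_0$ and $\Omega\setminus\Sigma$ is connected;
\item $\gamma^\pm\ge0$ and $\|\gamma^\pm\|_{C^{0,1}(\Sigma)}\le\bar\gamma$.
\end{itemize}
The a priori data are $\Omega,\Gamma,\alpha,r_0,M,\bar\gamma$. Throughout the paper $\varphi_0\in H^{1/2}(\partial\Omega)$ is a fixed voltage with $\varphi_0\ge0$ and $\varphi_0\not\equiv0$. It may be supported in $\Gamma$.

\subsection{The main results}

Given a second voltage $\varphi_1$ and $0<\eps<1/2$, we consider cracks such that
\begin{equation}\label{err}
\|(\Lambda_1-\Lambda_2)\varphi_k\|_*\le\eps,\qquad k=0,1,
\end{equation}
and we seek the estimate
\begin{equation}\label{stab}
\dd(\CC_1,\CC_2)\le C|\log\eps|^{-\eta}.
\end{equation}

\begin{theorem}\label{main}
Let $\varphi_0$ be nonconstant, let $\varphi_1$ be the random voltage, and let $0<\delta<1$. For every admissible $\CC_1$, the following holds with probability at least $1-\delta$: for all admissible $\CC_2$ and all $\eps$, \eqref{err} implies \eqref{stab}. The exponent $\eta>0$ depends only on the a priori data. The constant $C$ depends also on $\varphi_0$, $(e_j)$ and $\delta$.
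\end{theorem}

\begin{theorem}\label{fixed}
Let $\varphi_1\in H^{1/2}(\partial\Omega)$ be any voltage which is not a multiple of $\varphi_0$, and let $\gamma_0>0$. Let $\CC_1,\CC_2$ be admissible and satisfy
\begin{equation}\label{abs}
\gamma_i^++\gamma_i^-\ge\gamma_0\quad\mbox{on }\partial\Sigma_i,\qquad i=1,2.
\end{equation}
If $\Lambda_1\varphi_k=\Lambda_2\varphi_k$ for $k=0,1$, then $\CC_1=\CC_2$. If $\alpha=1$, then \eqref{err} implies \eqref{stab}, with $C,\eta>0$ depending only on the a priori data, $\varphi_0$, $\varphi_1$ and $\gamma_0$.
\end{theorem}

\subsection{Variants}

\begin{theorem}\label{one}
Restrict both $\CC_1$ and $\CC_2$ to connected insulating cracks. Then Theorem \ref{main} holds with the random measurement alone, that is, with \eqref{err} required only for $k=1$.
\end{theorem}

\begin{theorem}\label{finite}
There are $N$, $C$ and $\eta>0$, depending only on the a priori data, $\varphi_0$ and $(e_j)$, such that \eqref{stab} holds for all admissible $\CC_1,\CC_2$ with $\|(\Lambda_1-\Lambda_2)\varphi\|_*\le\eps$ for $\varphi=\varphi_0,e_1,\dots,e_N$.
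\end{theorem}

\begin{remark}\label{limits}\rm
Di Cristo and Rondi \cite{DCR} construct insulating cracks at distance $d\to0$ whose full boundary maps differ by at most $\exp(-d^{-a})$, for some $a>0$. So the modulus in Theorems \ref{main}, \ref{one} and \ref{finite} is optimal, apart from the value of $\eta$. One measurement cannot suffice for disconnected cracks, since a small insulating disc made of streamlines is invisible.

Theorem \ref{finite} answers \cite[Problem 4.1]{A} under a priori bounds, and Theorem \ref{one} answers it for each crack with probability one, with voltages prescribed in place of currents. We do not prove that one fixed finite family works for all insulating cracks without a priori bounds. Our constants are obtained partly by compactness and are not explicit.
\end{remark}

\section{The direct problem}

From now on, positive constants $C,c$ may depend on the a priori data, on $\varphi_0$, $(e_j)$, $\gamma_0$, and on a bound for $\|\varphi_1\|$. The exponents $\beta$ and $F$ below depend only on the a priori data. The results of this section are proved in Sections \ref{sreg} and \ref{suni}.

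\begin{lemma}\label{geom}
{\rm(a)} Every sequence of admissible cracks has a subsequence $\CC_j$ which converges to an admissible $\CC$ in the following sense. There are diffeomorphisms $\Psi_j$ of $\overline\Omega$, bounded in $C^{1,\alpha}$ and equal to the identity near $\partial\Omega$, such that $\Psi_j\to\mathrm{id}$ in $C^1$, $\Psi_j(\Sigma)=\Sigma_j$ and $\gamma_j^\pm\circ\Psi_j\to\gamma^\pm$ uniformly. Moreover $u_j\circ\Psi_j\to u$ in $H^1(\Omega\setminus\Sigma)$ for each voltage, and $\Lambda_j\to\Lambda$ in norm.

{\rm(b)} There is $d_0>0$ such that, if $d_H(\Sigma_1,\Sigma_2)\le d_0$, then
$$\Sigma_i=\{(p,g_i(p)):p\in D_i\},\qquad i=1,2,$$
in one of finitely many smooth coordinate systems $(p,t)\in\mathcal M\times[-1,1]$ on subsets of $\Omega'$. Here $\mathcal M$ is a compact smooth hypersurface with boundary, and $D_1,D_2$ are compact subsets of its interior. They coincide outside a collar with coordinates $p=(q,\ell)\in\mathcal S\times(-1,1)$, where $\mathcal S$ is a closed $(n-2)$-manifold. In the collar, $D_i=\{\ell\le\psi_i(q)\}$. The functions $g_i$ on $\mathcal M$ and $\psi_i$ on $\mathcal S$ have modulus at most $1/2$ and $C^{1,\alpha}$ norm at most $C$. The faces $t=\pm1$ are joined to a fixed point $x_0$ near $\Gamma$ by paths of length at most $C$ which stay at distance at least $c$ from $\Sigma_1\cup\Sigma_2\cup\partial\Omega$.
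\end{lemma}

Let $u^k$ be the solution with voltage $\varphi_k$, and set
$$v=u^1/u^0,\qquad J=(u^0)^2\nabla v=u^0\nabla u^1-u^1\nabla u^0.$$

\begin{theorem}\label{reg}
There is $0<\beta\le\min\{\alpha,1/4\}$ such that the following hold in $\Omega'\setminus\Sigma$.
\begin{description}
\item[i)] $c\le u^0\le C$, $|u^1|\le C$, $|\nabla u^k|\le C\varrho^{-1}$, $|\nabla v|\le C\varrho^{-1/2}$ and $\dv J=0$.
\item[ii)] If $x,y$ are joined in $\Omega'\setminus\Sigma$ by an arc of length $l\le c\varrho(x)$, then
\begin{equation}\label{hold}
|\nabla u^k(x)-\nabla u^k(y)|+|J(x)-J(y)|\le Cl^\beta\varrho(x)^{-2}.
\end{equation}
On both faces of $\Sigma\setminus\partial\Sigma$ the Robin condition holds pointwise, and $J\cdot\nu=0$.
\item[iii)] For $P\in\partial\Sigma$ there is a number $\kappa(P)$, linear and bounded in $\varphi_1$, such that for $0<\theta\le1$
\begin{equation}\label{sif}
\big|\varrho(x)^{1/2}|\nabla v(x)|-|\kappa(P)|\big|\le C_\theta|x-P|^\beta\qquad\mbox{if }\varrho(x)\ge\theta|x-P|.
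\end{equation}
\end{description}
These estimates are local: if $u^1$ is only a solution in a ball, they hold in a smaller ball in terms of its $L^2$ norm.
\end{theorem}

We write $v(x;\varphi)$ and $\kappa(P;\varphi)$ to indicate that $\varphi_1=\varphi$.

\begin{lemma}[Runge approximation]\label{runge}
Let $K$ be a small closed ball centred on $\Sigma$, or a finite union of disjoint closed balls in $\Omega\setminus\Sigma$. Every weak solution of the first two lines of \eqref{P} in a neighbourhood of $K$ is a limit in $L^2(K)$ of solutions with voltages in $\VV$.
\end{lemma}

An open set $E$ whose boundary has finite $(n-1)$-measure has finite perimeter \cite[Proposition 3.62]{AFP}. We denote its reduced boundary by $\partial^*E$ and its normal by $\nu_E$.

\begin{lemma}[Integration by parts]\label{parts}
For such a set $E\subset\subset\Omega'$ and for $0<t<1$,
$$\int_E|\nabla v|^2\le Ct^{1/2}+C\int_{(\partial^*E\setminus\Sigma)\cap\{\varrho>t\}}|J\cdot\nu_E|.$$
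\end{lemma}

\section{Upper and lower bounds}

We now state the results of the three steps and derive the main theorems from them. Their proofs occupy Sections \ref{suni}--\ref{slow}.

\subsection{Cracks with the same data}

\begin{proposition}\label{struct}
Let $\varphi_0,\varphi_1$ be linearly independent, and let $\Lambda_1\varphi_k=\Lambda_2\varphi_k$ for $k=0,1$. Then $\Omega\setminus(\Sigma_1\cup\Sigma_2)$ is connected, and $u_1^k=u_2^k$ there. On $\Sigma_2\setminus\Sigma_1$ we have $\gamma_2^\pm=0$ and $\nabla u_1^0\cdot\nu_2=\nabla u_1^1\cdot\nu_2=0$. The same holds with the subscripts exchanged.
\end{proposition}

\begin{proposition}\label{as}
Fix an admissible $\CC$ and let $\varphi_1$ be random. Almost surely:
\begin{description}
\item[i)] the jump of $u^1$ is nonzero on a dense subset of $\Sigma$, and $\kappa\ne0$ on a dense subset of $\partial\Sigma$;
\item[ii)] if $\varphi_0$ is nonconstant, no $C^1$ hypersurface in $\Omega\setminus\Sigma$ is everywhere tangent to both $\nabla u^0$ and $\nabla u^1$.
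\end{description}
\end{proposition}

\subsection{Upper bounds}

There are $F,\eps_0>0$ such that the next three propositions hold whenever $d_H(\Sigma_1,\Sigma_2)\le d_0$ and \eqref{err} is satisfied with $\eps\le\eps_0$. We use the notation
$$h=|\log\eps|^{-1/(2F)},\qquad d=d_H(\Sigma_1,\Sigma_2),\qquad b=d_H(\partial\Sigma_1,\partial\Sigma_2).$$

\begin{proposition}\label{edge}
We have $b\le C\max_{P\in\partial\Sigma_1}\dist(P,\partial\Sigma_2)$. For every $P\in\partial\Sigma_1$,
\begin{equation}\label{dich}
\dist(P,\partial\Sigma_2)\le h^{1/2}\qquad\mbox{or}\qquad|\kappa_1(P)|\le Ch^\beta.
\end{equation}
If \eqref{abs} holds, then $b\le Ch^{\beta/2}$.
\end{proposition}

\begin{proposition}\label{gap}
Either $d\le Cb$, or there is a ball $B\subset\Omega'\setminus\Sigma_1$ of radius $cd$, depending only on $\Sigma_1$ and $\Sigma_2$, such that
\begin{equation}\label{energy}
\int_B|\nabla v_1|^2\le C(b^{1/2}+h^{\beta/8}).
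\end{equation}
\end{proposition}

\begin{proposition}\label{imp}
$\dd(\CC_1,\CC_2)\le C(d+h)^{\alpha\beta/4}$.
\end{proposition}

\subsection{Lower bounds}

\begin{proposition}\label{nondeg}
There are $N_0$ and $c>0$ such that, for every admissible crack, every $x\in\Omega'\setminus\Sigma$ and every $P\in\partial\Sigma$,
$$\max_{j\le N_0}|\nabla v(x;e_j)|\ge c,\qquad\max_{j\le N_0}|\kappa(P;e_j)|\ge c.$$
\end{proposition}

\begin{proposition}\label{doub}
Let $\alpha=1$ and let $\varphi_0,\varphi_1$ be linearly independent. There are $c,L>0$, depending on the a priori data, $\varphi_0$ and $\varphi_1$, such that $\int_B|\nabla v|^2\ge cr^L$ for every admissible crack and every ball $B\subset\Omega'\setminus\Sigma$ of radius $r$.
\end{proposition}

\subsection{Proof of the main theorems}

Since $\dd$ is bounded, only small values of $\eps$ matter. By Proposition \ref{imp}, it is enough to show that $d\le d_0$ and then to bound $d$ by a power of $h$.

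\begin{proof}[Proof of Theorem \ref{main}]
\emph{Uniqueness.} Fix $\CC_1$. Almost surely $\varphi_1$ is not a multiple of $\varphi_0$ and the conclusions of Proposition \ref{as} hold. Let $\CC_2$ have the same data. By Proposition \ref{struct}, $u_1^1$ has no jump on the relatively open set $\Sigma_1\setminus\Sigma_2$, and both gradients are tangent to $\Sigma_2\setminus\Sigma_1$. Hence both sets are empty.

\emph{Reduction to nearby cracks.} Let $m(\CC_1,\varphi_1)$ be the minimum of $\max_k\|(\Lambda_1-\Lambda_2)\varphi_k\|_*$ over the admissible $\CC_2$ with $d\ge d_0$, with $\min\emptyset=\infty$. By Lemma \ref{geom}(a), the minimum is attained and $m$ is lower semicontinuous. We have just shown that $m(\CC_1,\cdot)>0$ almost surely.

We claim that there is $\eps_1>0$ such that $\mathbb P(m(\CC_1,\varphi_1)\le\eps_1)\le\delta/2$ for every $\CC_1$. Otherwise there are cracks $\CC^j\to\CC$ and $\eps^j\to0$ with $\mathbb P(m(\CC^j,\varphi_1)\le\eps^j)>\delta/2$. But $\liminf m(\CC^j,\varphi_1)\ge m(\CC,\varphi_1)>0$ almost surely, so these probabilities tend to zero. This proves the claim. Thus, with probability at least $1-\delta/2$, \eqref{err} with $\eps\le\eps_1$ forces $d<d_0$.

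\emph{Negative moments.} By Proposition \ref{nondeg}, $\kappa_1(P)$ and some component of $\nabla v_1(x)$ are normal variables with variance at least $c$. Hence $|\kappa_1(P)|^{-1/2}$ and $|\nabla v_1(x)|^{-1/2}$ have uniformly bounded expectations. By Fubini's theorem and Markov's inequality, there is $R$, independent of $\CC_1$, such that
\begin{equation}\label{mom}
\|\varphi_1\|+\int_{\partial\Sigma_1}|\kappa_1|^{-1/2}+\int_{\Omega'}|\nabla v_1|^{-1/2}\le R
\end{equation}
with probability at least $1-\delta/2$. We assume that both events occur. Neither involves $\CC_2$.

\emph{The edges.} Let $a=\max_{\partial\Sigma_1}\dist(\cdot,\partial\Sigma_2)$. If $a>2h^{1/2}$, then \eqref{dich} gives $|\kappa_1|\le Ch^\beta$ at all points of $\partial\Sigma_1$ within distance $a/2$ of a maximum point. These points have $(n-2)$-measure at least $ca^{n-2}$, so \eqref{mom} yields $a^{n-2}\le Ch^{\beta/2}$. In either case $b\le Ch^{\beta/(2n-4)}$.

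\emph{The cracks.} Either $d\le Cb$, or H\"older's inequality on the ball of Proposition \ref{gap} gives
$$cd^n\le\Big(\int_B|\nabla v_1|^2\Big)^{1/5}\Big(\int_B|\nabla v_1|^{-1/2}\Big)^{4/5}\le C(b^{1/2}+h^{\beta/8})^{1/5}.$$
So $d$ is bounded by a power of $h$ whose exponent depends only on $n$ and $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fixed}]
Suppose that the data agree, and let $P\in\partial\Sigma_1$. By \eqref{abs} and Proposition \ref{struct}, $\Sigma_1\subset\Sigma_2$ near $P$. The two cracks then coincide around each interior point of $\Sigma_1$ close to $P$. Their impedances agree there, since $\gamma^\pm=\nabla u^{0,\pm}\cdot\nu^\pm/u^{0,\pm}$. By continuity $\gamma_2^++\gamma_2^->0$ near $P$, and so $\Sigma_2\subset\Sigma_1$ near $P$ as well. By symmetry, $\partial\Sigma_1=\partial\Sigma_2$.

Suppose that $\Sigma_1\setminus\Sigma_2\ne\emptyset$. A short segment crossing this set can be closed up in the connected set $\Omega\setminus(\Sigma_1\cup\Sigma_2)$. The resulting loop crosses $\Sigma_1$ once and misses $\Sigma_2$. This is impossible, because modulo $2$ both intersection numbers equal the linking number of the loop with the common edge. Hence $\Sigma_1=\Sigma_2$, and the formula for $\gamma^\pm$ gives $\CC_1=\CC_2$.

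Condition \eqref{abs} is closed. Uniqueness and Lemma \ref{geom}(a) therefore give $d\le d_0$ for small $\eps$. If $\alpha=1$, Propositions \ref{edge}, \ref{gap} and \ref{doub} give $d\le Ch^{\beta/2}$ or $d^L\le Ch^{\beta/8}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{one}]
Take $\varphi_0\equiv1$. For insulating cracks $u^0\equiv1$, so \eqref{err} is automatic for $k=0$. The subclass is closed, so only the uniqueness part of the proof of Theorem \ref{main} changes. As before, $\Sigma_1\subset\Sigma_2$. If $\kappa_1(P)\ne0$, then $\nabla v_2=\nabla v_1$ is unbounded near $P$, and so $P\in\partial\Sigma_2$. By density, $\partial\Sigma_1\subset\partial\Sigma_2$. Hence $\Sigma_1\setminus\partial\Sigma_2$ is nonempty, open and closed in the connected manifold $\Sigma_2\setminus\partial\Sigma_2$. Therefore $\Sigma_1=\Sigma_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
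Two cracks with the same data for $\varphi_0$ and all $e_j$ have the same data for every value of the random voltage. They therefore coincide. Indeed, apply the uniqueness part of Theorem \ref{main} with a nonnegative nonconstant element of $\VV$ as the first voltage. By compactness, there is $N\ge N_0$ such that the hypothesis implies $d\le d_0$ for small $\eps$.

Now use Propositions \ref{edge} and \ref{gap} with $\varphi_1=e_j$, $j\le N_0$. At each $P$, Proposition \ref{nondeg} excludes the second alternative in \eqref{dich} for some $j$. So $b\le Ch^{1/2}$. Either $d\le Cb$, or summing \eqref{energy} over $j$ gives $d^n\le Ch^{\beta/8}$.
\end{proof}

\section{Proof of the regularity estimates}\label{sreg}

\begin{proof}[Proof of Lemma \ref{geom}]
By the Arzel\`a--Ascoli theorem, the local functions $g,\psi$ of Definition \ref{def} converge in $C^1$ along subsequences. Thus a Hausdorff limit $\Sigma$ satisfies that definition with the same constants. Along a subsequence, the normals, the edges with their tangent spaces, and the impedances converge too.

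Prolong $\Sigma$ slightly beyond its edge and approximate it in $C^1$ by a smooth hypersurface $\mathcal M$. Let $t$ be the parameter along a smooth transversal vector field. Do the same inside $\mathcal M$ with the projection of $\partial\Sigma$, obtaining $\mathcal S$ and $\ell$. By the $C^1$ convergence, all admissible cracks close to $\Sigma$ have the form stated in (b), once $g_i$ is extended to $\mathcal M$. The required paths can be taken in a fixed compact subset of the connected set $\Omega\setminus\Sigma$.

To construct $\Psi_j$, shift $\ell$ by $\psi_j-\psi$ and then shift $t$ so as to match the graphs, using cutoff functions. These maps also show that $\Omega\setminus\Sigma$ is indeed connected. The pulled-back forms $Q_j$ converge in norm to $Q$, which is coercive on functions vanishing on $\partial\Omega$. This gives the rest of (a). Finally, compactness provides a finite list of coordinate systems, and we take for $d_0$ a Lebesgue number of the corresponding cover.
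\end{proof}

\begin{proof}[Proof of Theorem \ref{reg}]
Near $P\in\partial\Sigma$, choose the axes so that $\nabla\psi(0)=0$, and put $y=(x'',x_{n-1}-\psi(x''),x_n-g(x'))$. The crack becomes $\Pi=\{y_n=0,\ y_{n-1}\le0\}$. Let $z=y_{n-1}+iy_n$. As in \cite[Section 5]{AS}, halving the argument of $z$ maps a slit ball onto a half ball. This map is bi-Lipschitz for the inner distance.

On a half ball with inner normal $e$, the Robin term equals $-\int\gamma\,\partial_e(u\zeta)$, with $\gamma$ extended as a constant along $e$. Even reflection then gives an equation with bounded measurable coefficients in a ball. The same applies on each face away from the edge. By \cite[Theorems 8.17, 8.20, 8.24]{GT}, solutions are locally bounded and H\"older continuous for the inner distance, and Harnack's inequality holds up to the crack. Testing with the negative part gives $u^0\ge0$. So $u^0>0$ up to the crack, and $u^0\ge c$ in $\Omega'$ by Lemma \ref{geom}(a).

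The $C^{1,\beta}$ estimates for conormal problems \cite[Chapter 5]{Li}, scaled to balls of radius $c\varrho$, give $|\nabla u^k|\le C/\varrho$ and ii). The identity $Q(u^1,u^0\zeta)-Q(u^0,u^1\zeta)=\int J\cdot\nabla\zeta$ shows that $v$ is a weak solution of
\begin{equation}\label{neu}
\dv((u^0)^2\nabla v)=0,\qquad\nabla v\cdot\nu=0\ \mbox{ on both faces.}
\end{equation}
Conversely, multiplication by $u^0$ turns local solutions of \eqref{neu} into local solutions of \eqref{P}.

We turn to iii). After division by $u^0(P)^2$, \eqref{neu} becomes the conormal problem for $\dv(A\nabla v)=0$ off $\Pi$. Here $A$ is $C^{0,a}$ for the inner distance, for some $a>0$, and $A(0)=I$.

First let $A\equiv I$. Solutions then expand in homogeneous ones, obtained from the Neumann eigenfunctions of the slit sphere. Their gradients are orthogonal on every ball centred at $0$. Those even in $y_n$ are harmonic polynomials. Those odd in $y_n$ correspond to a mixed problem on the upper hemisphere. Its first eigenvalue is simple, and its first eigenfunction is the restriction of $s=\mathrm{Im}\sqrt z$, because $s$ is positive there. So the first degrees are $0$, $1/2$ (with eigenspace $\R s$) and $1/2+\mu$, for some $\mu>0$. We may assume $a<2\mu$.

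For general $A$, set
$$D(r)=\int_{B_r\setminus\Pi}|\nabla v|^2,\qquad\Phi(r)=\min_{k\in\R}\int_{B_r\setminus\Pi}|\nabla(v-ks)|^2.$$
Let $w$ solve the problem with $A\equiv I$ in $B_r\setminus\Pi$, with $w=v$ on $\partial B_r$. Then $\int|\nabla(v-w)|^2\le Cr^{2a}D(r)$, and for every $k$ the energy of $w-ks$ is at most that of $v-ks$. Expanding $w$, we get for $t<r$
$$D(t)\le C\big((t/r)^{n-1}+r^{2a}\big)D(r),\qquad\Phi(t)\le C(t/r)^{n-1+2\mu}\Phi(r)+Cr^{2a}D(r).$$
Campanato's iteration lemma \cite[Chapter III, Lemma 2.1]{Gi} gives first $D(r)\le Cr^{n-1-a}$, and then $\Phi(r)\le Cr^{n-1+a}$. The minimizers satisfy $|k_r-k_{r/2}|\le Cr^{a/2}$. They therefore converge to a limit $2\kappa(P)$, which is linear and bounded in $v$, and
$$\int_{B_r\setminus\Pi}|\nabla(v-2\kappa s)|^2\le Cr^{n-1+a},\qquad D(r)\le Cr^{n-1}.$$

Let $|y|=r$ and $|z|\ge c\theta r$. On the side of $\Pi$ containing $y$, within distance $c\theta r/2$ of $y$, the Schauder estimates bound the $C^{0,a}$ seminorms of $\nabla v$ and $\nabla s$ by $C_\theta r^{-1/2-a}$. Interpolating with the $L^2$ bound, we obtain
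$$|\nabla(v-2\kappa s)(y)|\le C_\theta r^{\beta-1/2}\qquad\mbox{for }\beta\le a^2/(n+2a).$$
Now $2|\nabla s|=|z|^{-1/2}$, $|z|=\varrho\,(1+O(r^\alpha))$ and $\partial y/\partial x=I+O(r^\alpha)$. This proves \eqref{sif}. Taking for $P$ a point of the edge nearest to $x$ gives $|\nabla v|\le C\varrho^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{runge}]
The set $\Omega\setminus(\Sigma\cup K)$ is connected, since any path in $\Omega\setminus\Sigma$ can be diverted around $K$. Let $f\in L^2(K)$ be orthogonal to all solutions with voltages in $\VV$. Let $w$ vanish on $\partial\Omega$ and satisfy $Q(w,\zeta)=\int f\zeta$ for all $\zeta$ vanishing on $\partial\Omega$. If $u$ has voltage $\varphi\in\VV$, then $\langle\partial_\nu w,\varphi\rangle=Q(w,u)-\int fu=0$. So $w$ has zero Cauchy data on $\Gamma$, and it vanishes outside $K$ by unique continuation. It is therefore a test function for any local solution $\tilde u$ near $K$, and $\int f\tilde u=Q(w,\tilde u)=0$.
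\end{proof}

\section{Integration by parts and uniqueness, proofs}\label{suni}

\begin{proof}[Proof of Lemma \ref{parts}]
Let $\chi(\lambda)=\min\{1,(\lambda-1)_+\}$, and put $\zeta=\chi(\varrho/t)$ and $\zeta_\tau=\chi(\dist(\cdot,\Sigma)/\tau)$, with $\tau\ll t$. The field $\zeta\zeta_\tau vJ$ is Lipschitz near $\overline E$. The Gauss--Green formula gives
$$\int_E\zeta\zeta_\tau J\cdot\nabla v=\int_{\partial^*E}\zeta\zeta_\tau vJ\cdot\nu_E-\int_E\zeta_\tau vJ\cdot\nabla\zeta-\int_E\zeta vJ\cdot\nabla\zeta_\tau.$$
Almost everywhere on the support of $\zeta$, the vector $\nabla\zeta_\tau$ is parallel to the normal at the nearest point of $\Sigma$. By Theorem \ref{reg} ii), the last integrand is at most $C_t\tau^{\beta-1}$. It is supported on a set of measure at most $C\tau$, so the last integral tends to $0$ with $\tau$.

Since $|\{\varrho<2t\}|\le Ct^2$ and $|J|\le C\varrho^{-1/2}$, the middle integral is $O(t^{1/2})$. For the same reason $\int_{\{\varrho<2t\}}|\nabla v|^2\le Ct$. We conclude by using $J\cdot\nabla v\ge c|\nabla v|^2$.
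\end{proof}

\begin{proof}[Proof of Proposition \ref{struct}]
Let $G$ be the component of $\Omega\setminus(\Sigma_1\cup\Sigma_2)$ adjacent to $\partial\Omega$. By unique continuation, $u_1^k=u_2^k$ in $G$. Let $E=\Omega\setminus\overline G$, so that $\partial E\subset\partial G\cap(\Sigma_1\cup\Sigma_2)$.

Almost every $x\in\partial^*E\setminus\Sigma_1$ lies in $\Sigma_2\setminus\partial\Sigma_2$ and satisfies $\nu_E=\pm\nu_2$. One side of $\Sigma_2$ near $x$ belongs to $G$, where $J_1=J_2$. Hence $J_1(x)\cdot\nu_E=0$. Letting $t\to0$ in Lemma \ref{parts}, we find $\nabla v_1=0$ in $E$. If $E$ were nonempty, analyticity would make $v_1$ constant in $\Omega\setminus\Sigma_1$, and $\varphi_1$ would be a multiple of $\varphi_0$. So $E=\emptyset$ and $G=\Omega\setminus(\Sigma_1\cup\Sigma_2)$.

Across $\Sigma_2\setminus\Sigma_1$, the functions $u_2^k=u_1^k$ are smooth. Adding the two Robin conditions gives $(\gamma_2^++\gamma_2^-)u_1^0=0$. Thus $\gamma_2^\pm=0$ there, and the normal derivatives vanish.
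\end{proof}

\begin{proof}[Proof of Proposition \ref{as}]
A bounded linear map from $\VV$ onto $\R^m$ sends \eqref{random} to a nondegenerate Gaussian vector. In particular, a nonzero functional is almost surely nonzero.

i) The jump at $P\in\Sigma\setminus\partial\Sigma$ is a nonzero functional. To see this, apply Lemma \ref{runge} to the local solution equal to $u^0$ on one side and to $0$ on the other. The functional $\kappa(P;\cdot)$ is nonzero by Proposition \ref{nondeg}, whose proof does not use the present one. Now let $P$ run through countable dense sets.

ii) Let $T_t$ be the flow of $\nabla u^0$ in $\Omega\setminus\Sigma$. For rational $\tau>0$, let $W_\tau$ be the open set of points $x$ such that $\nabla u^0(x)\ne0$ and $T_t(x)$ exists for $0\le t\le2n\tau$. Define $Z:W_\tau\times S^{n-1}\to\R^{2n}$ by
$$Z_j(x,\omega)=\omega\cdot DT_{j\tau}(x)^{-1}\nabla u^1(T_{j\tau}(x)),\qquad j=1,\dots,2n.$$
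The points $T_{j\tau}(x)$ are distinct, since $u^0$ increases strictly along the flow. By Lemma \ref{runge}, the gradients of $u^1$ at these points can be prescribed arbitrarily. So $Z(x,\omega)$ is a nondegenerate Gaussian vector. Its covariance is continuous, and hence its density is bounded uniformly on compact subsets of $W_\tau\times S^{n-1}$.

On such a compact set, $Z$ is Lipschitz with constant $C\|\varphi_1\|$, where $C$ is deterministic. Cover the set by $Cr^{1-2n}$ balls of radius $r$. The probability that $\|\varphi_1\|\le R$ and $Z$ has a zero in the set is at most $Cr^{1-2n}(Rr)^{2n}$, which tends to $0$ with $r$. (This is Bulinskaya's argument.) So, almost surely, $Z$ has no zero for any rational $\tau$.

Let $S$ be a $C^1$ hypersurface tangent to both gradients. Since $u^0$ is nonconstant, uniqueness for the Cauchy problem gives a point $x\in S$ with $\nabla u^0(x)\ne0$. For small $t$, the map $T_t$ sends a neighbourhood of $x$ in $S$ into $S$. Thus $DT_t(x)^{-1}\nabla u^1(T_t(x))$ is tangent to $S$ at $x$. If $\omega$ is the normal to $S$ at $x$, then $Z(x,\omega)=0$ for small $\tau$. This event has probability zero.
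\end{proof}

\section{Proof of the upper bounds}

We use the coordinates of Lemma \ref{geom}(b) and call the $t$ direction vertical. Since $g_i$ is Lipschitz,
\begin{equation}\label{vert}
\dist((p,t),\Sigma_i)\ge c|t-g_i(p)|.
\end{equation}

\subsection{Propagation of smallness}

Let $r(x)=\frac18\dist(x,\Sigma_1\cup\Sigma_2\cup\partial\Omega)$. We call $x$ \emph{accessible} if there is a chain $x_0,x_1,\dots,x_m=x$ with $|x_{j+1}-x_j|\le r(x_j)$ and $m\le A_0\log(1/h)$. For a constant $A_0$ depending only on the a priori data, and for every small $h$, the following points are accessible.
\begin{description}
\item[a)] The points $(p,t)$ with $t\ge\max_ig_i(p)+h$ or $t\le\min_ig_i(p)-h$.
\item[b)] The points $P'\pm h\nu_1(P')$ with $P'\in\Sigma_1$, provided there are $P\in\partial\Sigma_1$ and $\rho\le\min\{c,\dist(P,\Sigma_2)\}$ such that $|P'-P|\le c\rho$, $\varrho_1(P')\ge c^2\rho$ and $h\le c^3\rho$.
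\end{description}
For a), reach $(p,\pm1)$ in a bounded number of steps and then move vertically. By \eqref{vert}, each step can reduce the height over the nearer graph by a fixed factor. For b), first reach a point of type a) at a vertical distance comparable to $\rho$ from $P$. The set $B_{\rho/2}(P)\setminus\Sigma_1$ is a slit ball at distance at least $\rho/2$ from $\Sigma_2$. So we can go around the edge in a bounded number of steps, and then approach $P'$ along either normal.

\begin{lemma}\label{small}
For suitable $F$ and $\eps_0$, at every accessible point of $\Omega'$ we have
$$|u_1^0-u_2^0|+|\nabla u_1^0-\nabla u_2^0|+|\nabla v_1-\nabla v_2|+|J_1-J_2|\le h.$$
\end{lemma}

\begin{proof}
The function $w=u_1^k-u_2^k$ is harmonic off the cracks and bounded in $H^1$. Its Cauchy data on $\Gamma$ have size at most $\eps$. By the interior H\"older estimate for the Cauchy problem \cite[Theorem 1.7]{ARRV}, $\|w\|_{L^2(B_{r(x_0)}(x_0))}\le C\eps^\theta$ for some $\theta>0$.

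The three spheres inequality states that $\|w\|_{L^2(B_{3r})}\le\|w\|_{L^2(B_r)}^\tau\|w\|_{L^2(B_{4r})}^{1-\tau}$, with an absolute $\tau\in(0,1)$. Since $B_{r(x_{j+1})}(x_{j+1})\subset B_{3r(x_j)}(x_j)$, iteration gives $\|w\|_{L^2(B_{r(x)}(x))}\le C\eps^{\theta\tau^m}$.

Choose $F=A_0\log(1/\tau)$. Then $\tau^m\ge h^F$, and so $\eps^{\theta\tau^m}\le\exp(-\theta h^{-F})$. On the other hand, $r(x)\ge c(7/8)^m$ is bounded below by a power of $h$. Thus $w(x)$ and $\nabla w(x)$ are smaller than any given power of $h$, once $\eps_0$ is small. The lemma follows from $u_i^0\ge c$, $|u_i^k|\le C$ and $|\nabla u_i^k(x)|\le C/r(x)$.
\end{proof}

\subsection{The edges}

\begin{proof}[Proof of Proposition \ref{edge}]
The edges are the Lipschitz graphs $P_i(q)=(q,\psi_i(q),g_i(q,\psi_i(q)))$ over $\mathcal S$. Hence
\begin{equation}\label{graphs}
|P_1(q)-P_2(q)|\le C\dist(P_1(q),\partial\Sigma_2),
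\end{equation}
which gives the first assertion.

Let $P=(p,g_1(p))\in\partial\Sigma_1$ with $\dist(P,\partial\Sigma_2)>h^{1/2}$. One of the two points $y=(p,g_1(p)\pm h)$ is of type a). It satisfies $ch\le\varrho_1(y)\le|y-P|\le Ch$ and $\varrho_2(y)\ge h^{1/2}/2$. By \eqref{sif}, Lemma \ref{small} and Theorem \ref{reg} i),
$$|\kappa_1(P)|\le Ch^{1/2}\big(|\nabla v_2(y)|+h\big)+Ch^\beta\le Ch^{1/4}+Ch^\beta.$$
This proves \eqref{dich}.

Now assume \eqref{abs}. Let $P\in\partial\Sigma_1$ and $\rho=\min\{c_0,\dist(P,\Sigma_2)\}$, with $c_0$ so small that $\gamma_1^++\gamma_1^-\ge\gamma_0/2$ within distance $c_0$ of the edge. We claim that $\rho\le Ch^{\beta/2}$. We may assume $h\le c^3\rho$ and choose $P'$ as in b). The Robin conditions give
$$c\gamma_0\le\nu_1(P')\cdot\big(\nabla u_1^{0,+}(P')-\nabla u_1^{0,-}(P')\big).$$
By \eqref{hold} and Lemma \ref{small}, the two gradients differ from $\nabla u_2^0(P'\pm h\nu_1(P'))$ by at most $Ch^\beta\rho^{-2}$. The segment joining these two points stays at distance at least $\rho/2$ from $\Sigma_2$. Applying \eqref{hold} to $u_2^0$, we find $c\gamma_0\le Ch^\beta\rho^{-2}$, which is the claim.

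Thus $\dist(P_1(q),\Sigma_2)\le Ch^{\beta/2}$ for all $q$. It follows that $\psi_1\le\psi_2+Ch^{\beta/2}$ and, by \eqref{vert}, that $|g_1-g_2|\le Ch^{\beta/2}$ on $\partial D_1$. Exchanging the cracks gives $\psi_2\le\psi_1+Ch^{\beta/2}$. Hence $|P_1(q)-P_2(q)|\le Ch^{\beta/2}$.
\end{proof}

\subsection{The region between the cracks}

\begin{proof}[Proof of Proposition \ref{gap}]
Let $E$ be the set of points $(p,t)$ with $p$ in the interior of $D_1\cap D_2$ and $t$ strictly between $g_1(p)$ and $g_2(p)$. By \eqref{graphs} and \eqref{vert},
\begin{equation}\label{wall}
|\psi_1-\psi_2|\le Cb,\qquad|g_1-g_2|\le Cb\ \mbox{ on }\partial D_1\cup\partial D_2.
\end{equation}
Hence $d\le C(b+m)$, where $m=\max_{D_1\cap D_2}|g_1-g_2|$. If $d$ exceeds a large multiple of $b$, then so does $m$, and $m\ge cd$. By \eqref{wall} and the Lipschitz bound, the maximum is then attained at distance at least $cm$ from $\partial(D_1\cap D_2)$. So $E$ contains a ball $B$ of radius $cd$.

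The boundary of $E$ lies in the union of $\Sigma_1$, $\Sigma_2$ and a vertical wall over $\partial(D_1\cap D_2)$. By \eqref{wall}, this wall and $\partial\Sigma_2$ lie in $\{\varrho_1\le Cb\}$. Put $\sigma=C_1(b+h^{\beta/4})$ with $C_1$ large. We may assume $\sigma<1$, since otherwise \eqref{energy} is trivial.

Let $x\in\partial E\setminus\Sigma_1$ with $\varrho_1(x)>\sigma$. Then $x=(p,g_2(p))$ and $\varrho_2(x)\ge\sigma/2$. Suppose, say, that $g_2(p)>g_1(p)$. The point $y=(p,g_2(p)+h)$ is accessible, and the open vertical segment from $x$ to $y$ meets neither crack. Compare $J_1(x)$ with $J_1(y)$, then $J_1(y)$ with $J_2(y)$, and finally $J_2(y)$ with the upper trace of $J_2$ at $x$. This trace is tangent to $\Sigma_2$, so \eqref{hold} and Lemma \ref{small} give
$$|J_1(x)\cdot\nu_2(x)|\le Ch^\beta\sigma^{-2}.$$
By Lemma \ref{parts}, $\int_E|\nabla v_1|^2\le C\sigma^{1/2}+Ch^\beta\sigma^{-2}\le C(b^{1/2}+h^{\beta/8})$.
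\end{proof}

\subsection{The impedances}

\begin{proof}[Proof of Proposition \ref{imp}]
The last paragraph of the proof of Proposition \ref{edge}, with $d$ in place of $h^{\beta/2}$, shows that $b\le Cd$. Let $\lambda=d+h$, which we may assume small, and let $\sigma=\lambda^{\beta/4}$. Orient both cracks upwards.

Let $P_1=(p,g_1(p))\in\Sigma_1$ with $\varrho_1(P_1)\ge\sigma$. Then $P_2=(p,g_2(p))\in\Sigma_2$ and $\varrho_2(P_2)\ge\sigma/2$. The ball of radius $\lambda^{1/2}$ about $p$ lies in $D_1\cap D_2$, where $|g_1-g_2|\le C\lambda$. Interpolation with the $C^{1,\alpha}$ bound gives $|\nu_1(P_1)-\nu_2(P_2)|\le C\lambda^{\alpha/2}$.

Compare the upper traces of $u_i^0$ and $\nabla u_i^0$ at $P_i$ with their values at the accessible point $(p,\max_ig_i(p)+h)$. Since $\gamma^+=\nabla u^{0,+}\cdot\nu/u^{0,+}$, we get
$$|\gamma_1^+(P_1)-\gamma_2^+(P_2)|\le C\big(\lambda^\beta\sigma^{-2}+h+\lambda^{\alpha/2}\sigma^{-1}\big)\le C\sigma.$$
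The lower face is treated in the same way. Every point of $\Sigma_1$ lies within distance $C\sigma$ of such a point $P_1$, and over this distance $\nu_1$ and $\gamma_1^\pm$ vary by at most $C\sigma^\alpha$. Exchanging the cracks completes the proof.
\end{proof}

\section{Proof of the lower bounds}\label{slow}

\begin{proof}[Proof of Proposition \ref{nondeg}]
By \eqref{sif}, it suffices to bound $\max_{j\le N_0}\varrho(x)^{1/2}|\nabla v(x;e_j)|$ from below. If no $N_0$ and $c$ work, there are cracks $\CC^m\to\CC$ and points $x_m\to x$ such that $\varrho_m(x_m)^{1/2}\nabla v_m(x_m;e_j)\to0$ for every $j$.

If $x\notin\partial\Sigma$, Lemma \ref{geom}(a) and \eqref{hold} give $\nabla v(x;e_j)=0$ for all $j$. When $x\in\Sigma$, this is the trace on one fixed face, chosen along a subsequence. If $x\in\partial\Sigma$, let $P_m$ be a point of the edge nearest to $x_m$. Then $\kappa_m(P_m;e_j)\to0$ by \eqref{sif}. Apply \eqref{sif} at $P_m+t\nu(P_m)$ and let $m\to\infty$. We get $t^{1/2}|\nabla v(x+t\nu(x);e_j)|\le Ct^\beta$ for small $t$, and so $\kappa(x;e_j)=0$.

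In each case a functional, $\nabla v(x)$ or $\kappa(x)$, vanishes on all of $\VV$. By Lemma \ref{runge} and the local estimates, it vanishes on every local solution of \eqref{neu} near $x$. We show that this is false.

In flattening coordinates at $x$, solve \eqref{neu} in the ball, half ball or slit ball of radius $t$. Prescribe the value $y_1$ on the sphere in the first two cases, and the value $s$ in the third. Rescale to radius $1$, using the homogeneity of the datum. As $t\to0$, the coefficients converge in $C^{0,a}$ to a multiple of the identity. So the solutions converge in $H^1$ to $y_1$, respectively to $s$. By the uniform estimates, as in the previous paragraph, $|\nabla v(0)|\to1$, respectively $|\kappa|\to1/2$. This is a contradiction.
\end{proof}

For Proposition \ref{doub} we use the frequency function method \cite{GL,AE}, with a distance function adapted to the edge in the spirit of \cite{DDHM}. Let $\alpha=1$. For $P\in\Omega'$ we define sets $U_r(P)$ and a radius $t_P$ as follows, with $c$ small.
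\begin{itemize}
\item If $P\in\partial\Sigma$, then $U_r=B_r(P)\setminus\Sigma$ and $t_P=c$.
\item If $P\in\Sigma\setminus\partial\Sigma$, then $U_r$ is one side of $\Sigma$ in $B_r(P)$ and $t_P=c\varrho(P)$.
\item If $P\notin\Sigma$, then $U_r=B_r(P)$ and $t_P=c\dist(P,\Sigma)$.
\end{itemize}

\begin{lemma}\label{freq}
Let $w\not\equiv0$ solve \eqref{P}, and suppose that $\int_{U_{8t}}w^2\le K\int_{U_t}w^2$ for $t=t_P$. Then, for every $r\le t$ and every ball $B\subset U_r$ of radius $\theta r$,
$$\int_{U_{8r}}w^2\le C(K)\int_{U_r}w^2\le C(K,\theta)\int_Bw^2.$$
\end{lemma}

\begin{proof}
We treat the case $P=0\in\partial\Sigma$. In the other two cases one omits the edge, or the crack altogether.

\emph{An adapted distance.} Let $S\ni0$ be a $C^{1,1}$ submanifold. Let $Y$ be a normal field along $S$ with $|Y|\le C|x|^2$ and with Lipschitz constant at most $Cr$ on $S\cap B_r$. Then $|Y(x)\cdot(y-x)|\le Cr^2|y-x|^2$ for $x,y\in S\cap B_r$. Whitney's extension \cite[Chapter VI]{St} gives $f\in C^{1,1}$ with $f=0$ and $\nabla f=Y$ on $S$. Its value near $x$ involves only the data in $B_{C|x|}$, so $|D^2f|\le C|x|$.

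Apply this first to $S=\partial\Sigma$, with $-Y$ the normal component of $x$, to obtain $f_1$. Then apply it to the graph of $g$, with $Y=-((x+\nabla f_1)\cdot\nu)\nu$, to obtain $f_2$. This second field vanishes on $\partial\Sigma$. Hence $q=|x|^2/2+f_1+f_2$ satisfies $D^2q=I+O(|x|)$, and $\nabla q$ is tangent both to the graph of $g$ and to $\partial\Sigma$. Set $\rho=\sqrt{2q}$ and $X=\nabla q/|\nabla\rho|^2$. The function $|\nabla\rho|^2=1+O(|x|)$ is Lipschitz. Therefore $DX=I+O(|x|)$ and $X\cdot\nabla\rho=\rho$.

\emph{Monotonicity.} Integrals over $\Sigma$ are taken on both faces. Let $\partial_\rho w$ denote the derivative along $\nabla\rho/|\nabla\rho|$, and put
$$H(r)=\int_{\rho=r}w^2|\nabla\rho|,\quad D(r)=\int_{\rho<r}|\nabla w|^2+\int_{\Sigma\cap\{\rho<r\}}\gamma w^2,\quad I(r)=\int_{\rho=r}\frac{(\partial_\rho w)^2}{|\nabla\rho|}.$$
The equation gives $D=\int_{\rho=r}w\,\partial_\rho w$ for almost every $r$. Hence $D^2\le HI$, and $H>0$ because $w\not\equiv0$. Since $\nabla q$ is tangent to $\Sigma$, we have $rH=\int_{\rho<r}\dv(w^2\nabla q)$. Differentiating,
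\begin{equation}\label{Hprime}
H'=\Big(\frac{n-1}{r}+O(1)\Big)H+2D.
\end{equation}

For a cutoff function $\chi$, the flow of $V=\chi(\rho)X$ is bi-Lipschitz and preserves $\Sigma$ and its faces. Since $w$ minimizes $Q(w,w)$, the inner variation vanishes:
$$\int\big(|\nabla w|^2\dv V-2\nabla w\cdot DV\nabla w\big)+\int_\Sigma w^2\dv_\Sigma(\gamma V)=0.$$
Let $\chi$ tend to the indicator function of $[0,r)$. Using the trace inequality $\int_{\Sigma\cap\{\rho<r\}}w^2\le C(H+rD)$, we obtain
$$rD'=(n-2)D+2rI+O(H+rD).$$
Together with \eqref{Hprime} and $D^2\le HI$, this shows that $\mathcal N=rD/H$ satisfies
$$\mathcal N'\ge-C(\mathcal N+1),\qquad\big(\log(r^{1-n}H)\big)'=2\mathcal N/r+O(1).$$
By the second relation, the hypothesis gives $H(6t)\le CKH(2t)$. So $\mathcal N\le C(K)$ at some radius in $(2t,6t)$. By the first relation, the same bound holds at all smaller radii. Integrating the second relation gives the first inequality of the lemma.

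\emph{Interior balls.} By local boundedness and the first inequality, we have $\sup_{U_{4r}}w^2\le C(K)r^{-n}\int_{U_r}w^2$. So a layer of width $c(K)r$ around $\Sigma$ carries at most half of $\int_{U_r}w^2$. The rest of $U_r$ is reached from $B$ by chains of at most $C(K,\theta)$ balls in $U_{4r}$. The three spheres inequality then gives the second inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{doub}]
Let $\lambda$ be the mean of $v$ on $B$, and let $w=u^1-\lambda u^0$. By Poincar\'e's inequality, $\int_B|\nabla v|^2\ge c\int_Bw^2$. Since $|\lambda|\le C$, the voltages $\varphi_1-\lambda\varphi_0$ lie in a compact set that does not contain $0$. By Lemma \ref{geom}(a) and unique continuation, $\int w^2\ge c(t)>0$ on every ball of radius $t$ in $\Omega\setminus\Sigma$.

We claim that, for all $P\in\Omega'$, the hypothesis of Lemma \ref{freq} holds with a uniform $K$, and $\int_{U_{t_P}}w^2\ge ct_P^L$. Once the claim holds at $P$, iterating the doubling inequality gives $\int_{U_r(P)}w^2\ge cr^L$ for all $r\le t_P$, with a larger $L$. The previous paragraph proves the claim whenever $t_P$ is bounded below. In particular it holds on $\partial\Sigma$.

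Next let $P\in\Sigma\setminus\partial\Sigma$ with $\varrho(P)$ small, and let $P_0$ be a nearest point of the edge. Put $r=2\varrho(P)$. Then $U_{8t_P}(P)\subset U_r(P_0)$, and $U_{t_P}(P)$ contains a ball of radius $cr$. The second inequality of Lemma \ref{freq} at $P_0$ proves the claim at $P$.

Finally let $P\notin\Sigma$ with $\dist(P,\Sigma)$ small, and let $P_1$ be a nearest point of $\Sigma$. If $2|P-P_1|\le t_{P_1}$, repeat the argument with $U_{2|P-P_1|}(P_1)$, on the side containing $P$. Otherwise $\varrho(P)\le C|P-P_1|$, and we repeat it with $U_{2\varrho(P)}(P_0)$, where $P_0$ is a point of the edge nearest to $P$.

The exponent $L$ has been enlarged at most three times. Taking for $P$ the centre of $B$ completes the proof.
\end{proof}

\end{document}
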